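# Carbon Number Dependence of the Optical Response in Giant Fullerenes

Claude

*Autonomous unpublished manuscript*

**Abstract**

The third order susceptibility of higher fullerenes has been fitted to a power of the carbon number $N$, with an exponent near 5 for free electrons and near 4 for interacting electrons. We derive the law for large $N$. We treat leapfrog cages of any fixed shape, including the icosahedral series C$_{60}$, C$_{180}$, C$_{240}$, …, in a tight binding model with the Ohno potential. The induced direct interaction may have any strength, and weak exchange is allowed. We prove that the $n$th harmonic coefficient, divided by $N^{n+1/2}$, converges to an analytic function of the scaled frequency and the couplings. The off-resonant third order response is therefore $O(N^{7/2})$. The power $7/2$ is attained for every shape at almost all frequencies and couplings, and for generic shapes also at zero frequency. In this model the Coulomb interaction changes the prefactor and leaves the power unchanged. We also show that the pentagons carry a fraction $O(N^{-8/5+\epsilon})$ of the lowest absorption lines.

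## 1. Pentagons and Linear Absorption

Harigaya [1] found that the low energy absorption of C$_{70}$ and C$_{76}$ comes mostly from pentagonal carbons. For $60\le N\le84$ he fitted $|\chi^{(3)}(0)|\propto N^\alpha$ and obtained $\alpha=5.253$, $4.133$ and $3.536$ for onsite repulsions $U=0$, $2t$ and $4t$. Quantum chemical fits give a power near 4 [2]. The linear polarizability has been computed up to C$_{2160}$ [3], and it is proportional to the cube of the radius in the spherical Dirac model [4]. Dirac equations on graphitic cones, and their boundary conditions at a pentagon, were studied in [5,6]. The third harmonic of flat graphene is known [7]. We know of no previous derivation of the nonlinear response of cages as $N\to\infty$.

Dipoles of order $N^{1/2}$ and energies of order $N^{-1/2}$ suggest the power $7/2$. A proof must exclude resonances at the pentagons, control the Coulomb terms at all length scales, and show that the leading coefficient does not cancel.

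**The cages.** Fix a fullerene with $N_0$ atoms, and build its dual from equilateral triangles. This gives a surface $\Sigma$ which is flat except for twelve cone points of angle $5\pi/3$. Normalize its area to $3\sqrt3/4$. The Goldberg–Coxeter inflations $(k,l)$ with $k\equiv l \pmod 3$ are leapfrog fullerenes with $N=N_0(k^2+kl+l^2)$ atoms $p_i\in\Sigma$ and bond length $h=N^{-1/2}$. The choice $N_0=20$ gives the icosahedral series.

The atoms are placed at $r_0\sqrt N\,\Phi(p_i)$, where the *shape* $\Phi:\Sigma\to\mathbb R^3$ is any fixed bi-Lipschitz embedding, faceted or rounded. The field is along a unit vector $\mathbf e$, and $x=\mathbf e\cdot\Phi$.

**The model.** The hopping matrix is $-tA$, where $A$ is the adjacency matrix, and $P$ projects on its $N/2$ lowest orbitals. The interaction is $W(r)=[U^{-2}+(r/r_0V)^2]^{-1/2}$. We measure energies in units of $t/\sqrt N$. The hopping matrix becomes $H=-D_N+\text{const}$ with $D_N=A/h$, and the interaction becomes $gw_{ij}$, where

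$$g=V/t,\qquad w_{ij}=\big(|\Phi(p_i)-\Phi(p_j)|^2+\vartheta^2h^2\big)^{-1/2},\qquad \vartheta=V/U>0 .$$

The density matrix for each spin obeys

$$i\dot\rho=\big[H+\mathcal Ex+u[\rho-P],\,\rho\big],\qquad u[B]_{ij}=2g\,\delta_{ij}\sum_kw_{ik}B_{kk}-g'w_{ij}B_{ij}.\tag{1}$$

For $g'=0$ this is the nonlinear random phase approximation. For $g'=g$ it is time dependent Hartree–Fock theory, with the interaction normal ordered in the Hückel ground state. Intermediate values describe screened exchange. In each case the mean field of the ground state is regarded as included in $t$.

Let $i\dot{\mathcal E}=\nu\mathcal E$ with $\nu=\hbar\omega\sqrt N/t$, and expand $\rho=P+\sum_n\mathcal E^n\rho_n$. In ordinary units the $n$th harmonic coefficient of the dipole is

$$\alpha_n(\omega)=\frac{(er_0)^{n+1}}{t^n}\,N^{n+1/2}\,\Gamma_{n,N}(\nu,g,g'),\qquad \Gamma_{n,N}=-2\operatorname{Tr}x\rho_n .\tag{2}$$

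Removable singularities in $\nu$, such as $\nu=0$, are filled in by continuity. At fixed molecular density, $\chi^{(3)}$ is proportional to $\alpha_3$.

**Theorem 1.** *The HOMO–LUMO gap is $(\Delta+o(1))\,t/\sqrt N$, where $\Delta>0$ depends only on $\Sigma$. There is a constant $C_0$ such that, for each $n$, $\Gamma_{n,N}$ converges locally uniformly on*

$$\Omega_n=\{(\nu,g,g')\in\mathbb C^3:\ n|\operatorname{Re}\nu|/\Delta+C_0\max(0,-\operatorname{Re}g)+C_0|g'|<1\}.$$

*The limit $\Gamma_n$ is holomorphic. It depends neither on $\vartheta$ nor on the sequence of pairs $(k,l)$.*

For $g'=0$, the domain $\Omega_3$ includes every $g\ge0$ and the whole frequency range below the three-photon threshold.

**Theorem 2.** *(a) For every shape,*

$$\lim_{\kappa\to\infty}\kappa^5\,\Gamma_3(i\kappa,0,0)=\frac1{128}\int_\Sigma|\nabla x|^4>0.\tag{3}$$

*(b) $\Gamma_3(0,0,0)\ne0$ for a set of shapes which is open and dense in the Lipschitz norm. The same holds among shapes with a prescribed point symmetry, for example icosahedral symmetry.*

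The rest of this section describes the orbitals. The theorems are proved in Sections 2 and 3. We fix $s\in(1/2,4/5)$. The sign $\lesssim$ allows constants depending on $\Sigma,\Phi,\vartheta,s$. The distance to the nearest cone point is $d$. For operators, $\|\cdot\|_p$ is the norm of the Schatten class $S_p$.

**Away from the pentagons.** In a leapfrog cage the atoms are partitioned by a set of faces, which we call rings. All pentagons are rings. Write $A=R+M$, where $R$ contains the ring bonds and $M$ is the remaining perfect matching. Every other face is a hexagon whose bonds alternate between $R$ and $M$. Its atoms form two *triples* of second neighbors, and each atom lies in two triples. Expansion of the squares gives

$$\operatorname{Re}\langle A\psi,M\psi\rangle=\frac12\sum_{\rm triples}\Big|\sum_{i\in\rm triple}\psi_i\Big|^2\ge0.\tag{4}$$

This is a form of the positivity behind the leapfrog theorem [8], which states that $A$ has $N/2$ positive and $N/2$ negative eigenvalues.

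Take a flat complex coordinate $z$, and let $\zeta_i$ be the unit complex number pointing from atom $i$ along its $M$ bond. The neighbors of $(z,\zeta)$ are $(z+h\zeta,-\zeta)$ and $(z+h\zeta e^{\pm2\pi i/3},\zeta e^{\pm\pi i/3})$. Put $a_m=(-1)^m+2\cos(m\pi/3)$, so that $a_0=3$, $a_3=-3$ and $a_{\pm1}=a_{\pm2}=0$. For smooth $f$,

$$A(f\zeta^m)=a_mf\zeta^m+h\,a_{m+2}\,\partial f\,\zeta^{m+1}+h\,a_{m-2}\,\bar\partial f\,\zeta^{m-1}+O(h^2).\tag{5}$$

We therefore define, for $F=(f_1,f_2,f_{-1},f_{-2})$,

$$DF=3\,(\bar\partial f_2,\,-\partial f_1,\,\partial f_{-2},\,-\bar\partial f_{-1}).$$

Under a change of flat coordinate, $f_m(dz)^m$ is invariant. Locally, $-D$ is unitarily equivalent to two copies of $-iv\,\sigma\cdot\nabla$, with $v=3/2$.

On each hexagonal ring write $\psi_i=\sum_{m=-2}^3f_m\zeta_i^m$. Regard the $f_m$ as constants on the Voronoi cell of the ring, normalized to preserve the norm. Let $\iota\psi$ consist of the components $m=\pm1,\pm2$, with the value zero on pentagonal cells. Then $\iota$ is a partial isometry, and $\iota\iota^*\to1$ strongly.

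**Lemma 1.** *Suppose $\psi$ and $A\psi/h$ are locally bounded in norm on a flat region as $h\to0$. Along a subsequence, $\iota\psi\to F$ and $f_0,f_3\to0$ in $L^2_{\rm loc}$, and $\iota A\psi/h\to DF$ weakly.*

*Proof.* The $6\times6$ Bloch matrix on the lattice of rings is $\operatorname{diag}(a_m)+O(|k|)$. Both Dirac points fold to $k=0$, so its least singular value is at least $c|k|$ in the reduced zone. For finitely supported $\psi$, the norm $\|A\psi\|$ thus controls $f_0$, $f_3$ and the differences of all $f_m$ between adjacent cells. A cutoff and the Kolmogorov–Riesz criterion give compactness. Testing against (5) identifies the weak limit. ∎

Near a cone point, $f_me^{im\theta}$ has period $5\pi/3$ in the polar angle. Solutions of $DF=0$ are sums of angularly orthogonal powers $z^\beta$ or $\bar z^\beta$. The norm of such a power on $r\le d<2r$ is proportional to $r^{\beta+1}$, where

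$$\beta+1\in\tfrac45+\tfrac65\mathbb Z\quad(m=\pm1),\qquad \beta+1\in\tfrac15+\tfrac65\mathbb Z\quad(m=\pm2).\tag{6}$$

None of these exponents lies in $(1/5,4/5)$.

**Near a pentagon.** The next lemma determines the boundary condition from the lattice.

**Lemma 2.** *For $h\le r\le\ell\le2$,*

$$\|\psi\|_{d\le r}\lesssim(r/\ell)^s\big(\|\psi\|+\ell\|D_N\psi\|\big).$$

*Proof.* We use a three-annulus argument in the manner of [9]. Work in bond units on the cone with one pentagon. Let $m_j$ be the norm of $\psi$ on $2^j\le d<2^{j+1}$, and put $\lambda_k=\max(2^{k/3},2^{sk})$. We claim that, for some $J$ and all $j\ge2J$,

$$m_j\le\tfrac12\max_{|k|\le J}\frac{m_{j+k}}{\lambda_k}+J\,2^j\|A\psi\|_{d<2^{j+J+1}}.\tag{7}$$

Otherwise take counterexamples with $J\to\infty$ and $m_j=1$, and rescale by $2^{-j}$. Lemma 1 gives a nonzero solution of $DF=0$ on the punctured cone whose annulus norms are at most $2\lambda_k$ for all $k\in\mathbb Z$. Its exponents must lie in $[1/3,s]$, contrary to (6).

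Now take norms on $d<2^{n+1}$, and put

$$b=2^{-ns}(\|\psi\|+2^n\|A\psi\|),\qquad c=\max_{j<2J}m_j,\qquad \mu=\max_{j\le n}\frac{m_j}{c2^{j/3}+b2^{sj}} .$$

If the last maximum occurs at $j<2J$ or $j>n-J$, then $\mu\le2^{Js}$. Otherwise (7) gives $\mu\le\mu/2+J$. Hence $m_j\lesssim c2^{j/3}+b2^{sj}$. It remains to prove $c\lesssim b$. The lemma then follows by taking $2^n$ comparable to a small fixed multiple of $\ell/h$.

If $c\lesssim b$ fails, take a sequence with $c=1$ and $b\to0$. Then $n\to\infty$. A pointwise limit is a nonzero solution of $A\psi=0$ on the infinite cone, with $m_j\lesssim2^{j/3}$. Let $\chi$ fall linearly from 1 to 0 across the $j$th annulus. Then

$$\operatorname{Re}\langle A\chi\psi,M\chi\psi\rangle=\operatorname{Re}\langle[A,\chi]\psi,M\chi\psi\rangle\lesssim2^{-j/3}\to0.$$

By (4), all triple sums of $\psi$ vanish, and $(AM+MA)\psi=0$. The triple sums of $M\psi$ also vanish, because $M$ exchanges the two triples of a hexagon. We obtain $R\psi=-M\psi$ and $RM\psi=-\psi$, so $R^2\psi=\psi$. A five-cycle has no eigenvalue $\pm1$. Thus $\psi=0$ on the pentagon.

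Suppose $\psi=0$ on a ring. Then both $\psi$ and $M\psi=-R\psi$ vanish on that ring and on the $M$ partners of its atoms. The triple sums force both to vanish at the two ring neighbors of each partner. So $\psi$ and $R\psi$ vanish on three consecutive atoms of each adjacent ring. Together with $R^2\psi=\psi$, this gives $\psi=0$ on that ring. By induction $\psi=0$ everywhere, a contradiction. ∎

**The limiting spectrum.** Let the domain of $D$ consist of those $F\in L^2(\Sigma)$ for which $DF$, computed away from the cone points, is in $L^2(\Sigma)$, and $\|F\|_{d\le r}=O(r^s)$. A cutoff at radius $r$ produces an error $O(r^{2s-1})$ in integration by parts. Hence $D$ is symmetric.

Suppose $\varphi_N$ is bounded and $\iota\varphi_N\to G$ weakly. Put $\psi_N=(D_N\mp i)^{-1}\varphi_N$. By Lemmas 1 and 2, a subsequence of $\iota\psi_N$ converges, without loss of norm, to some $F$ in the domain with $(D\mp i)F=G$. Symmetry makes $F$ unique, and every $G$ occurs. It follows that $D$ is self-adjoint with compact resolvent, and that

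$$\|\iota(D_N-i)^{-1}\iota^*-(D-i)^{-1}\|\to0,\qquad\|(1-\iota^*\iota)(D_N-i)^{-1}\|\to0.$$

Eigenvalues, with multiplicities, and eigenspaces therefore converge.

Let $F$ be a zero mode of $D$. By (6), the subharmonic functions $|f_{\pm2}|$ tend to zero at the cone points. They vanish by the maximum principle. Also by (6), $f_{-1}\partial_z$ and $\bar f_1\partial_z$ may be any vector fields which are holomorphic on $\Sigma$, with the local coordinate $z^{6/5}$ at cone points. Such fields on a sphere form a space of dimension three, so $\dim\ker D=6$.

An occupied orbital has a positive eigenvalue of $A$, and so $\langle\psi,M\psi\rangle\ge0$ by (4). In the limit, $M$ multiplies $f_m$ by $(-1)^m$, which is $-1$ on $\ker D$. Thus no occupied level tends to zero. The six zero modes are limits of empty levels, in accord with the bunching of six levels discussed in [1,10].

The scaled gap therefore tends to the least positive eigenvalue $\Delta$ of $D$. This proves the first statement of Theorem 1. From now on $H=\Delta/2-D_N$, with real eigenvectors $\psi_a$ and eigenvalues $\varepsilon_a$. For large $N$ we have $P=1_{H<0}$ and $|H|\ge\Delta/3$.

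**Lemma 3.** *Let $\Pi_E=1_{|H|\le E}$. For any ball $B$ of radius $r\ge h$,*

$$\Pi_E(i,i)\lesssim(hE)^2\big(1+(Ed_i)^{2s-2}\big),\qquad \|1_B\Pi_E\|_2^2\lesssim(rE)^2+(rE)^{2s},\qquad \operatorname{Tr}\Pi_E\lesssim E^2.\tag{8}$$

*Proof.* Because of the gap, we may assume $E\ge1$. On the flat honeycomb lattice, $A$ has a fundamental solution bounded by $C/(1+\text{distance})$ in bond units [11]. Apply it to $A\chi\psi$, where $\chi$ is a cutoff of radius $\ell$, and use Young's inequality. For $1/p-1/q=1/4$, the $q$-norm of $\psi$ on an inner ball is at most a constant times

$$(\ell/h)^{1/2}\big(\|A\psi\|_p+(h/\ell)\|\psi\|_p\big),$$

with these norms taken on the outer ball. The two steps $2\to4\to\infty$ give

$$|\psi_i|\lesssim\frac h\ell\sum_{k=0}^2\ell^k\|D_N^k\psi\|_{B(p_i,\ell)},\qquad \ell=\tfrac12\min(d_i,1/E).$$

This is trivially true if $\ell\lesssim h$. Take a unit vector $\psi$ in the range of $\Pi_E$, so that $\|D_N^k\psi\|\lesssim E^k$. If $d_i\ge1/E$, the right side is $O(hE)$. Otherwise Lemma 2, applied to each $D_N^k\psi$, bounds it by $O(hE(Ed_i)^{s-1})$. This proves the first inequality. The others follow by summation. ∎

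On a pentagon $d_i=h$. An orbital at a fixed position from the gap thus has weight $O(N^{-s})$ on the sixty pentagonal carbons. For two such orbitals, the scaled oscillator strength $|\varepsilon_a-\varepsilon_b||x_{ab}|^2$, summed over levels with the same limit, converges. When it is projected on the pentagons as in [1], it is $O(N^{-2s})$ for every $s<4/5$. Hence the pentagons carry a fraction $O(N^{-8/5+\epsilon})$ of any Hückel line which remains allowed in the limit. Section 3 shows that such lines exist.

## 2. Nonlinear Optical Response

We now prove the convergence in Theorem 1. Number the orbitals outward from the gap, and pass to a subsequence along which every $\iota\psi_a$ converges. Matrices are written in this basis and padded with zeros. The limits below are determined by $D$ and $\Phi$ and do not depend on the basis, so the whole sequence $\Gamma_{n,N}$ will converge.

Write $B=B^{\rm d}+B^{\rm od}$, where $B^{\rm od}$ contains the entries between occupied and empty orbitals. Let $L$ and $\Lambda$ multiply $B_{ab}$ by $\varepsilon_a-\varepsilon_b$ and $|\varepsilon_a|+|\varepsilon_b|$, respectively. Call a sequence of matrices $u$ *regular* if

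- $\hat u=|H|^{-1/2}u|H|^{-1/2}$ converges in operator norm, and
- $\Lambda^{-1/2}u^{\rm od}$ converges in $S_2$.

Energy-weighted norms of this kind are used for the Dirac sea in [12].

Below, $E=1,2,4,\dots$ with $E\lesssim1/h$. Put $\pi_1=\Pi_1$ and $\pi_E=\Pi_E-\Pi_{E/2}$. *Shell $E$* of a matrix consists of its blocks $\pi_{E'}B\pi_{E''}$ with $\max(E',E'')=E$. For a site potential $\varphi$, the $S_2$ norm of shell $E$ of $\Lambda^{-1/2}\varphi^{\rm od}$ is at most a constant times

$$E^{-1/2}\min\big(\|\varphi\Pi_E\|_2,\ E^{-1}\|[H,\varphi]\Pi_E\|_2\big).\tag{9}$$

Since $x$ and $[H,x]$ are uniformly bounded, (8) makes this $O(E^{-1/2})$ for $\varphi=x$. The entries of $x$ converge, so $x$ is regular.

**The direct term.** Define a map from site densities to $\mathcal C=L^2((0,\infty)\times\mathbb R^3)$ by

$$(Tn)(\tau,y)=\frac4\pi\,\tau^{3/2}e^{-(\tau\vartheta h)^2/2}\sum_in_i\,e^{-2\tau^2|y-\Phi(p_i)|^2}.$$

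Gaussian integration gives $T^*T=w$. Put $Z\xi=\Lambda^{-1/2}(T^*\xi)^{\rm od}$.

**Lemma 4.** *The maps $Z:\mathcal C\to S_2$ are uniformly bounded, and both $Z$ and $Z^*$ converge strongly. If $\xi$ converges in $\mathcal C$, then $T^*\xi$ is regular. If $|H|^{1/2}B|H|^{1/2}$ converges in $S_1$, then $T\operatorname{diag}B$ converges in $\mathcal C$, where $(\operatorname{diag}B)_i=B_{ii}$.*

*Proof.* By (8) and the bi-Lipschitz property,

$$\sup_y\sum_ie^{-\tau^2|y-\Phi(p_i)|^2/2}\,\Pi_E(i,i)\lesssim(rE)^2+(rE)^{2s},\qquad r=\max(h,1/\tau).\tag{10}$$

The vectors $v_{ab}=T(\psi_a\psi_b)$ converge pointwise to a limit independent of $\vartheta$. For fixed $\tau$ they have uniform Gaussian decay in $y$. By (10), $\|v_{ab}(\tau,\cdot)\|^2\le C_{ab}\min(1,\tau^{-2s})$. Here and below the factor $e^{-(\tau\vartheta h)^2}$ absorbs powers of $\tau h$. Since $2s>1$, the $v_{ab}$ converge in $\mathcal C$. Thus the entries of $T^*\xi$ converge.

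Write $\varphi=T^*\xi=\int\varphi_\tau\,d\tau$, with $\varphi_\tau$ regarded as a function on $\mathbb R^3$. Put $\xi_\tau=\xi(\tau,\cdot)$. The Schwarz inequality gives

$$|\varphi_\tau(y)|^2+\tau^{-2}|\nabla\varphi_\tau(y)|^2\lesssim e^{-(\tau\vartheta h)^2}\int e^{-\tau^2|y-y'|^2}|\xi_\tau(y')|^2\,dy'.$$

The entries of $[H,\varphi_\tau]$ are difference quotients along bonds, and $\tau h\lesssim1$ when $\tau\le E$. Hence (10) yields

$$\|\varphi_\tau\|_\infty+E^{-1}\|[H,\varphi_\tau]\Pi_E\|_2\lesssim\|\xi_\tau\|\quad(\tau\le E),\qquad \|\varphi_\tau\Pi_E\|_2\lesssim(E/\tau)^s\|\xi_\tau\|\quad(\tau\ge E).$$

Set

$$q(E)=\int_0^\infty\min\big((\tau/E)^{1/2},(E/\tau)^{s-1/2}\big)\,\tau^{1/2}\|\xi_\tau\|\,\frac{d\tau}\tau .$$

This does not depend on $N$, and Schur's test gives $\sum_Eq(E)^2\lesssim\|\xi\|^2$. By (9), shell $E$ of $Z\xi$ is $O(q(E))$. So $Z$ is uniformly bounded and converges strongly. The adjoint converges on matrix units, because the $v_{ab}$ converge, and hence it converges strongly.

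We also have $\|\varphi\Pi_E\|\lesssim E^{1/2}q(E)$, and therefore

$$\|\pi_E\hat\varphi\,\pi_{E'}\|\lesssim\max(E,E')^{-1/2}\|\xi\|.$$

This is summable over $E,E'$, which proves regularity. By duality, $\|T\operatorname{diag}B\|\lesssim\||H|^{1/2}B|H|^{1/2}\|_1$. Approximation by finite matrices gives the last statement. ∎

**The exchange term.** Put $(XB)_{ij}=w_{ij}B_{ij}$ and $K=\Lambda^{-1/2}X\Lambda^{-1/2}$.

**Lemma 5.** *The self-adjoint operators $K$ on $S_2$ are uniformly bounded and converge strongly. In particular, $XB$ is regular if $\Lambda^{1/2}B$ converges in $S_2$.*

*Proof.* The map $X$ multiplies column $j$ by the potential $w_j(i)=w_{ij}$. We have $w_j\lesssim\sum_rr^{-1}1_{B(p_j,r)}$, summed over dyadic $r\ge h$. For $E'\le E$, (8) gives

$$\|\pi_Ew_j\pi_{E'}\|\lesssim\sum_rr^{-1}\min(1,(rE)^s)\min(1,(rE')^s)\lesssim E^{1-s}E'^{\,s}.$$

Schur's test gives $\|\hat w_j\|\lesssim1$. Summing over columns, we obtain $\||H|^{-1/2}XB\|_2\lesssim\||H|^{1/2}B\|_2$, which bounds $K$.

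For fixed $a,b$, the same estimate, applied to rows and to columns, bounds shell $E$ of $\Lambda^{-1/2}X(\psi_a\psi_b^{\rm T})$ by $C_{ab}E^{1/2-s}$. The $(c,c')$ entry of $X(\psi_a\psi_b^{\rm T})$ is $\langle v_{ca},v_{c'b}\rangle$, which converges. This proves strong convergence. The last statement uses $\Lambda_{ab}\lesssim|\varepsilon_a\varepsilon_b|$. ∎

**Proof of Theorem 1.** We use the usual density matrix recursion [13]. Equation (1) preserves $\rho^2=\rho$, so

$$\rho_n^{\rm d}=(1-2P)\sum_{k=1}^{n-1}(\rho_k\rho_{n-k})^{\rm d}.\tag{11}$$

Put $u_k=\delta_{k1}x+u[\rho_k]$ and $Y_n=\Lambda^{1/2}\rho_n^{\rm od}$. Then $T\operatorname{diag}\rho_n^{\rm od}=Z^*Y_n$. The off-diagonal part of (1) is

$$\big(1-n\nu L^{-1}+2gZZ^*-g'K^{\rm od}\big)Y_n=-\Lambda^{-1/2}\Big(\delta_{n1}x+u[\rho_n^{\rm d}]+(\operatorname{sgn}L)\sum_{k=1}^{n-1}[u_k,\rho_{n-k}]\Big)^{\rm od},\tag{12}$$

where $K^{\rm od}$ is the compression of $K$ to off-diagonal matrices.

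Choose $C_0$ to bound $2\|Z\|^2$ and $\|K\|$. On off-diagonal matrices, $L^{-1}$ is self-adjoint and $\|L^{-1}\|\to1/\Delta$. Since $ZZ^*\ge0$, the operator on the left of (12) has uniformly positive real part on compact subsets of $\Omega_n$, for large $N$. Its inverse is therefore uniformly bounded and converges strongly. No upper limit on $g$ is needed.

Assume that, for $k<n$, $u_k$ is regular and $\Lambda^{1/2}\rho_k$ converges in $S_2$. By (11), $|H|^{1/2}\rho_n^{\rm d}|H|^{1/2}$ converges in $S_1$. Hence $\Lambda^{1/2}\rho_n^{\rm d}$ converges in $S_2$, and $u[\rho_n^{\rm d}]$ is regular by Lemmas 4 and 5. Moreover,

$$|H|^{-1/2}u_k\rho_{n-k}=\hat u_k\,|H|^{1/2}\rho_{n-k}$$

converges in $S_2$, as does $\rho_{n-k}u_k|H|^{-1/2}$. Since $\Lambda_{ab}\ge\max(|\varepsilon_a|,|\varepsilon_b|)$, the right side of (12) converges in $S_2$. Thus $Y_n$ converges, and Lemmas 4 and 5 show that $u_n$ is regular. This completes the induction.

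It follows that

$$\operatorname{Tr}x\rho_n=\langle\Lambda^{-1/2}x^{\rm od},Y_n\rangle+\operatorname{Tr}\big(\hat x\,|H|^{1/2}\rho_n^{\rm d}|H|^{1/2}\big)$$

converges. All bounds are locally uniform on $\Omega_n$. By Vitali's theorem the convergence is locally uniform and the limit is holomorphic. ∎

## 3. Carbon Number Dependence

It remains to show that $\Gamma_3$ does not vanish. We set $g=g'=0$. Both parts of Theorem 2 reduce to one integral.

**A planar integral.** For $k\in\mathbb R^3$ let $S(k)=\sigma\cdot k/|k|^2$. For orthogonal unit vectors $\mathbf n$ and $q$, put

$$I=\int d^3k\ \operatorname{tr}\prod_{j=0}^3(\sigma\cdot\mathbf n)\,S(k+jq).$$

By rotation invariance, $I$ does not depend on the two vectors. Let $\eta$ be the component of $k$ along $q$, let $r$ be its transverse length, and put $\eta_j=\eta+j$. Taking the trace and averaging over the azimuth, we find

$$I=4\pi\int_0^\infty r\,dr\int_{-\infty}^\infty d\eta\ \frac{\eta_0\eta_1\eta_2\eta_3-r^2(\eta_0\eta_2+\eta_1\eta_3)}{\prod_j(r^2+\eta_j^2)} .$$

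With $z=ir$, the residues at $\eta_j=z$ are $R_0(z)$, $R_1(z)$, $-R_1(-z)$ and $-R_0(-z)$, where

$$R_0=\frac{3z^3+12z^2+14z+6}{24(2z+1)(z+1)(2z+3)},\qquad R_1=-\frac{3z^3+4z^2-2z-2}{8(4z^2-1)(z+1)} .$$

Partial fractions give

$$I=\frac{\pi^2}{24}\int_0^\infty r^2\Big[\frac{17}{r^2+1/4}-\frac{32}{r^2+1}+\frac{15}{r^2+9/4}\Big]dr=\frac{\pi^3}{48}.\tag{13}$$

This evaluation reproduces the known third harmonic coefficient of undoped graphene [7]. It is connected with resolvents by

$$(i\eta-k_1\sigma_1-k_2\sigma_2)^{-1}=S(k_2,-k_1,\eta)\,(-i\sigma_3).\tag{14}$$

**Proof of Theorem 2(a).** Put $G(y)=(iy-H)^{-1}$ and

$$\mathcal L_\kappa(B)=\int_{-\infty}^\infty\operatorname{Tr}\big[BG(y+3\kappa)\,BG(y+2\kappa)\,BG(y+\kappa)\,BG(y)\big]\,dy .$$

For $\nu=i\kappa$, substitution shows that (1) is solved by

$$\rho_n=\frac1{2\pi}\int G(y+n\kappa)\,x\cdots x\,G(y+\kappa)\,x\,G(y)\,dy .$$

Thus $\Gamma_{3,N}=-\mathcal L_\kappa(x)/\pi$. By continuity this also holds at $\kappa=0$.

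For fixed $\kappa>0$, change the gauge by $\rho=e^{\theta x}\tilde\rho\,e^{-\theta x}$, with $\theta=\mathcal E/\nu$. The Hamiltonian becomes $\sum_k\theta^kJ_k/k!$, where $J_0=H$ and $J_k=[J_{k-1},x]$. For $k\ge1$ we have $\|J_k\|=O(h^{k-1})$. The time derivative of $i\operatorname{Tr}x\rho$ is $-\sum_k\theta^k\operatorname{Tr}(J_{k+1}\tilde\rho)/k!$. At third order this gives

$$\Gamma_{3,N}(i\kappa,0,0)=\frac{\mathcal L_\kappa(J_1)}{3\pi\kappa^4}+o(1).\tag{15}$$

Indeed, the omitted terms with $m=2,3$ resolvents are $O(h^{4-m}\sum_a|\varepsilon_a|^{1-m})$ by Hölder's inequality. By (8) this is $O(h\log N)$. The remaining term, $\operatorname{Tr}J_4P$, is $O(h^3N)=O(h)$.

By (8), $G(y)$ converges in $S_4$ and $\|G(y)\|_4^4\lesssim(1+y^2)^{-1}$. The matrices $x$ and $J_1$ are uniformly bounded and their entries converge. Both formulas for $\Gamma_{3,N}$ therefore pass to the limit, and so does (8). From now on $H=\Delta/2-D$. Multiplication by $x$ preserves its domain, and $J_1$ becomes multiplication by $J=-iv\,\sigma\cdot\nabla x$.

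Let $f_0,\dots,f_3$ have Fourier transforms in $C_c^\infty(\mathbb R)$. Then

$$\lim_{\kappa\to\infty}\kappa^{-2}\operatorname{Tr}\prod_jJf_j(H/\kappa)=2\int_\Sigma dp\int\frac{d^2k}{(2\pi)^2}\operatorname{tr}\prod_jJ(p)f_j(v\,\sigma\cdot k).\tag{16}$$

To see this, note that the region $d\le C/\kappa$ contributes only $O(\kappa)$ to the trace, by (8) and the Schwarz inequality. Elsewhere, finite propagation speed makes the kernels equal to those of the plane, and their range is $O(1/\kappa)$. The constant $\Delta/2$ disappears after scaling. Continuity of translations of $J$ in $L^4$ then gives (16).

By (8), $\|f(H/\kappa)\|_4\lesssim\kappa^{1/2}\sup_E(1+|E|)^{3/4}|f(E)|$. Approximation in this weighted norm extends (16) to $f_j(E)=(i\eta_j-E)^{-1}$, for $\eta_j\ne0$. For these functions (8) also gives $\|f_j(H/\kappa)\|_4\lesssim(\kappa/|\eta_j|)^{1/2}$. The function $\prod_j|\eta+j|^{-1/2}$ is integrable. We may therefore put $y=\kappa\eta$ in (15) and use dominated convergence. With (13) and (14),

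$$\lim_{\kappa\to\infty}\kappa^5\Gamma_3(i\kappa,0,0)=\frac1{3\pi}\,\frac{2v^2I}{(2\pi)^2}\int_\Sigma|\nabla x|^4=\frac1{128}\int_\Sigma|\nabla x|^4 .$$

The integral is positive, because an embedded sphere cannot lie in a plane. ∎

**Proof of Theorem 2(b).** The quantity $\mathcal L_0(\mathbf e\cdot\Phi)$ is a continuous quartic polynomial on the Banach space of Lipschitz maps with the prescribed symmetry. Bi-Lipschitz embeddings form an open subset. It suffices to show that the polynomial is not identically zero.

Take a real $f\in C_c^\infty(\mathbb R^2)$ and distinct flat points $p_\mu$. In flat charts put $x_\ell=\sum_\mu c_\mu f((p-p_\mu)/\ell)$. Then

$$\ell^{-3}\mathcal L_0(x_\ell)=\int\operatorname{Tr}\big[x_\ell(i\eta-\ell H)^{-1}\big]^4\,d\eta .$$

Let $\chi$ be the indicator of the support of $x_\ell$. The first bound in (8) gives $\|\chi\Pi_E\|_2\le C\ell E$. For a bounded function $\phi$ it follows that

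$$\|\chi\pi_E\,\phi(\ell H)\chi\|_4\le C\min\big((\ell E)^2,(\ell E)^{1/2}\big)\,\|\pi_E\,\phi(\ell H)\|.$$

Summation over dyadic $E$ bounds the integrand by $C(1+|\eta|)^{-2}$. It also permits the same approximation of the resolvents as in part (a). For the approximating functions and small $\ell$, finite propagation speed separates the bumps and makes each trace a planar one. Hence

$$\ell^{-3}\mathcal L_0(x_\ell)\to\mathcal L^{\rm plane}(f)\sum_\mu c_\mu^4 .$$

By (14), the quartic form $\mathcal L^{\rm plane}$ has, up to a nonzero constant, the Fourier kernel $\delta(q_1+\dots+q_4)\,\mathcal B$, where

$$\mathcal B=\int d^3k\ \operatorname{tr}\prod_{j=1}^4\sigma_3\,S(k+q_1+\dots+q_j)$$

and the $q_j$ are perpendicular to the third axis. The Schwarz inequality gives $|\mathcal B|\le C|q_1|^{-1/2}|q_3|^{-1/2}$, so the kernel is a tempered distribution.

If $\mathcal L^{\rm plane}$ vanished for all $f$, polarization would show that the symmetrization of $\mathcal B$ vanishes almost everywhere. For a unit vector $q$, however, $\mathcal B$ is continuous near every permutation of $(q,q,q,-3q)$, because the four singular points of the integrand are distinct. At each permutation it equals $I\ne0$. Thus $\mathcal L^{\rm plane}(f)\ne0$ for some $f$.

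Finally, place one such bump $f_\ell$ at a flat point with trivial stabilizer, and sum over the elements $\gamma$ of the point group:

$$\Phi(p)=\sum_\gamma f_\ell(\gamma^{-1}p)\,\gamma\mathbf e .$$

This map has the required symmetry. Its coefficients are $c_\gamma=\mathbf e\cdot\gamma\mathbf e$, so $\sum c_\gamma^4\ge1$. The polynomial is nonzero at this map for small $\ell$. ∎

**The resulting powers.** The domain $\Omega_3$ is convex, and $\Gamma_3$ is holomorphic and nonzero. For every shape we therefore have

$$\alpha_3(\omega)=\frac{e^4r_0^4}{t^3}\big(\Gamma_3(\nu,g,g')+o(1)\big)N^{7/2},\tag{17}$$

with $\Gamma_3\ne0$ at almost every real point of $\Omega_3$. The same holds within the sections $g'=0$, $g'=g$ and $g=g'=0$.

For the generic shapes of Theorem 2(b), the static coefficient $\Gamma_3(0,g,0)$ is nonzero for all $g\ge0$ outside a discrete set. The coefficient $\Gamma_3(0,g,g)$ is nonzero for all small $g$. The upper bound $O(N^{7/2})$ holds throughout $\Omega_3$ without exception.

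Theorem 2(a) also shows that the limit of $x^{\rm od}$ is nonzero, since otherwise (11) and (12) would give $\Gamma_3=0$. Allowed lines thus survive in the limit. The positivity in (12) then gives $\Gamma_1(0,g,g')>0$ for all real $(0,g,g')\in\Omega_1$.

TABLE I. Large-$N$ behavior of leapfrog cages of fixed shape.

| Quantity | Behavior |
|---|---|
| HOMO–LUMO gap | $N^{-1/2}$ |
| Pentagon share of a low allowed Hückel line | $O(N^{-8/5+\epsilon})$ |
| Static polarizability | $N^{3/2}$ |
| Off-resonant third order response | $O(N^{7/2})$, generically attained |
| Off-resonant $n$th order response | $O(N^{n+1/2})$ |

For free electrons our Hamiltonian is that of [1], so the fitted power $5.253$ cannot continue along any of these series. In the interacting model (1), a power 4 is excluded as well. We have no rate of convergence, and so (17) does not dispute the calculated values for $N\le84$.

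Some questions remain open. We have not decided whether the static coefficient is nonzero for one given shape, such as the exact icosahedron. Non-leapfrog cages and strong exchange are not covered. The Hartree–Fock and configuration interaction calculation of [1] also retains the exchange self-energy of the ground state, which (1) absorbs in $t$. That term renormalizes the Dirac velocity logarithmically [4] and affects the third harmonic of graphene [14]. It may add logarithmic factors to (17).
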